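\documentclass[a4paper,10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Defi}[Lem]{Definition}
\newtheorem{Not}[Lem]{Notation}

\def\C{\mathbf C}
\def\R{\mathbf R}
\def\PP{\mathbf P}
\def\m{\mathfrak m}
\def\e{\varepsilon}
\def\al{\widetilde\alpha}
\def\fin{\hfill $\ {\diamond}$}

\title{Mean polar invariants, Newton polyhedra \\ and the minimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote} {\bf Abstract.}\footnote{Math. classification numbers: 32S25, 14B05, 14M25.}
Teissier conjectured, and Dirks and Musta\c t\u a proved, a lower bound for the minimal exponent $\al$ of an isolated hypersurface singularity in terms of the largest polar invariants of its generic plane sections. We study the stronger inequality
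$$\al \ \geq\ \sum_{j=1}^n \frac{\mu^{(j-1)}}{\mu^{(j-1)}+\mu^{(j)}},$$
in which each largest polar invariant is replaced by the mean one. For every isolated singularity, in any coordinates, we show that the right hand side is at most the inverse of the Newton distance, and we determine when equality holds. This proves the stronger inequality, in all dimensions and multiplicities, for the germs which are stably equivalent to Newton non-degenerate ones. We also prove it for all L\^e-Yomdin surface singularities. For all these germs we obtain the sharp bounds $\mu\geq (n/\al-1)^n$ and $\mu\geq 64^{\,n/2-\al}$.
\end{quote}

\section*{Introduction}

The {\it polar invariants} of a germ $f:(\C^n,0)\rightarrow(\C,0)$ with an isolated critical point measure the contact of $f=0$ with the branches of a generic polar curve. Teissier introduced them in \cite{TP} and assembled them into the {\it Jacobian polygon} (see also \cite{TJ}). A basic problem is to find what such polar data say about the other invariants of the singularity. For a plane branch they determine the topological type, by a theorem of Merle \cite{Merle}. Garc\'\i a Barroso and Gonz\'alez P\'erez \cite{GBGP} proved a counterpart for quasi-ordinary hypersurfaces, in which the polar data determine the Eggers-Wall tree.

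For general singularities one looks for inequalities instead. The best known one concerns the {\it minimal exponent} $\al(f)$, or Arnold exponent. This is the smallest spectral number of $f$; it refines the log canonical threshold, which is $\min\{\al(f),1\}$. Let $\eta_j$ be the largest polar invariant of the restriction of $f$ to a generic $j$-plane. Then
\begin{equation}\label{max}
\al(f)\geq \frac{1}{1+\eta_1}+\cdots+\frac{1}{1+\eta_n}.
\end{equation}
This was conjectured in \cite{TJ}. Loeser \cite{Loeser} proved it with the $\eta_j$ rounded up, Elduque and Musta\c t\u a \cite{EM} proved the version for log canonical thresholds, and Dirks and Musta\c t\u a \cite{DM} proved it in general.

In (\ref{max}) a single polar branch of high contact decides a whole term, however small its multiplicity. If we replace $\eta_j$ by the {\it mean} of the polar invariants, weighted by the multiplicities of the branches, we get a stronger statement which involves only the Milnor numbers $\mu^{(j)}$ of the generic plane sections:
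\begin{equation}\label{mean}
\al(f)\geq \frac{\mu^{(0)}}{\mu^{(0)}+\mu^{(1)}}+\cdots+\frac{\mu^{(n-1)}}{\mu^{(n-1)}+\mu^{(n)}}.
\end{equation}
Both sides agree for $x_1^{a_1}+\cdots+x_n^{a_n}$. The inequality (\ref{mean}) is the analogue for functions of the theorem of Demailly and Pham \cite{DP}, which bounds the log canonical threshold of an ideal by the sum of the quotients of its consecutive mixed multiplicities. It implies $\mu\geq (n/\al-1)^n$, the analogue of the inequality of de Fernex, Ein and Musta\c t\u a \cite{dFEM}. The proofs for ideals degenerate to monomial ideals, and this does not preserve the class of Jacobian ideals.

In this paper we compare the right hand side of (\ref{mean}) with Newton polyhedra. Theorem \ref{weights} says that it never exceeds the inverse of the Newton distance. No non-degeneracy is assumed, and one may first add squares of new variables and change coordinates. We deduce (\ref{mean}) for all germs whose minimal exponent can be read on such a polyhedron (Theorem \ref{main}). These include the stably non-degenerate germs, the semi-quasi-homogeneous germs, the plane curves, and their Thom-Sebastiani sums. There is no restriction on $\al$, so the result applies to rational singularities, for which the log canonical threshold is always $1$. Theorem \ref{LY} then shows that (\ref{mean}) passes from the singular points of a projective hypersurface to the L\^e-Yomdin singularities over it.

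The starting point is the classical lower bound for the Milnor number in terms of weights (see \cite{FT}). If all the weights are at most $1/2$, a convexity argument like that of \cite{DP} is enough. But the weights which compute the Newton distance can exceed $1/2$, and then convexity fails. We get around this by truncating the weights from both sides at a variable level, and integrating the resulting family of inequalities.

We do not prove (\ref{mean}) for all isolated singularities. The unconditional result is Theorem \ref{weights}; the passage to the minimal exponent is made only for the classes just listed.

\section{Polar invariants, their means and the minimal exponent}

Throughout, $f\in\C\{x_1,\dots,x_n\}$ vanishes at the origin and has an isolated critical point there. In particular $f\in\m^2$, where $\m$ is the maximal ideal. We denote the Jacobian ideal by $J$, and the Milnor number of the restriction of $f$ to a generic $j$-plane by $\mu^{(j)}$. Thus $\mu^{(0)}=1$, $\mu^{(1)}=\mbox{ord}\, f-1$ and $\mu^{(n)}=\mu$. We use the following results of Teissier.

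\begin{enumerate}
\item[(T1)] An ideal generated by $j$ elements of $J$ and $n-j$ elements of $\m$ has colength at least $\mu^{(j)}$. Equality holds for generic linear combinations of the partial derivatives and generic linear forms. In particular $\mu^{(j)}$ does not depend on the coordinates (see \cite{TC}).
\item[(T2)] The quotients $\theta_j:=\mu^{(j)}/\mu^{(j-1)}$ satisfy $1\leq\theta_1\leq\cdots\leq\theta_n$ (see \cite{TM}).
\item[(T3)] Let $m_q$ be the multiplicities of the branches $\Gamma_q$ of a generic polar curve, and let $e_q+m_q$ be the intersection number of $\Gamma_q$ with $f=0$. Then $\sum e_q=\mu^{(n)}$ and $\sum m_q=\mu^{(n-1)}$ (see \cite{TP}).
\end{enumerate}

The polar invariants are the numbers $e_q/m_q$. By (T3), $\theta_n$ is their mean with weights $m_q$. It is the inclination of the chord joining the two ends of the Jacobian polygon. In the same way $\theta_j$ is the mean polar invariant of the $j$-dimensional section, so $\theta_j\leq\eta_j$.

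\begin{Defi}
We set $s_j:=1/(1+\theta_j)$. The {\em polar sum} of $f$ is $S(f):=s_1+\cdots+s_n$.
\end{Defi}

By (T2) we have $\frac12\geq s_1\geq\cdots\geq s_n>0$. The inequality (\ref{mean}) reads $\al(f)\geq S(f)$.

\begin{Lem}\label{stab}
If $y$ is a new variable, then $\mu^{(j+1)}(f+y^2)=\mu^{(j)}(f)$ for $0\leq j\leq n$. Hence $S(f+y^2)=S(f)+\frac12$.
\end{Lem}
{\em Proof.}
Let $H\subset\C^n$ be a generic $j$-plane. The restriction of $f+y^2$ to $H\times\C$ has Milnor number $\mu^{(j)}(f)$, and semicontinuity gives the inequality $\leq$.

By Gaussian elimination, $j+1$ generic linear combinations of the partial derivatives of $f+y^2$ generate an ideal $(y+p,p_1,\dots,p_j)$ with $p,p_i\in J$. Add $n-j$ generic linear forms in $(x,y)$ and substitute $y=-p$. We obtain an ideal of $\C\{x\}$ generated by $j$ elements of $J$ and $n-j$ elements of $\m$. Applying (T1) to both germs gives the inequality $\geq$.
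\fin

\medskip

We normalize the spectrum so that it lies in $(0,n)$ and is symmetric about $n/2$. Thus $\al(f)\leq n/2$. The spectrum is constant in $\mu$-constant families. The minimal exponent is additive for Thom-Sebastiani sums; in particular $\al(f+y^2)=\al(f)+\frac12$. If $f$ is semi-quasi-homogeneous of degree $1$ for weights $w_i$, then $\al(f)=\sum w_i$. See \cite{AGV} for these facts.

\section{The polar sum and Newton polyhedra}

Fix coordinates. A vector $w\in\R^n_{\geq0}$ is {\it admissible} for $f$ if $\langle w,a\rangle\geq1$ for every monomial $x^a$ occurring in $f$. The admissible vectors form a rational polyhedron. We set $|w|:=w_1+\cdots+w_n$ and
$$\nu(f):=\min\{\,|w| \ :\ w \mbox{ admissible for } f\,\}.$$
The diagonal meets the boundary of the Newton polyhedron of $f$ at the point with coordinates $1/\nu(f)$, so $\nu(f)$ is the inverse of the Newton distance.

\begin{The}\label{weights}
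Let $f$ be any germ with an isolated critical point, written in any coordinates.
\begin{enumerate}
\item We have $S(f)\leq\nu(f)$.
\item Equality holds if and only if $f$ is semi-quasi-homogeneous of degree $1$, in these coordinates, for a system of weights obtained from $(s_1,\dots,s_n)$ by a permutation and by replacing some pairs $(\frac12,\frac12)$ with pairs $(a,1-a)$, $0<a<1$.
\end{enumerate}
\end{The}

An {\it $r$-stabilization} of $f$ is a germ obtained from $f+y_1^2+\cdots+y_r^2$ by a change of the coordinates $(x,y)$. Its Newton polyhedron can carry much more information than any Newton polyhedron of $f$ itself (see \cite{Stevens} and section \ref{ex}).

\begin{Defi}
Let $\sigma(f)$ be the infimum of the numbers $\nu(F)-\frac r2$, over all $r\geq0$ and all $r$-stabilizations $F$ of $f$. We say that $f$ is {\em polyhedral} if $\sigma(f)\leq\al(f)$.
\end{Defi}

\begin{Pro}\label{class}
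The following germs are polyhedral:
\begin{enumerate}
\item the germs having a stabilization which is convenient and non-degenerate in the sense of Kouchnirenko \cite{K};
\item the semi-quasi-homogeneous germs;
\item the germs in two variables;
\item the Thom-Sebastiani sums of polyhedral germs.
\end{enumerate}
\end{Pro}
{\em Proof.}
If $F$ is convenient and non-degenerate, its spectrum is given by the Newton filtration, and in particular $\al(F)=\nu(F)$ (see \cite{Saito1}). If $F$ is an $r$-stabilization of $f$, then $\al(F)=\al(f)+\frac r2$. This gives 1. Assertion 2 follows from $\al(f)=\sum w_i$.

For $n=2$ we have $\al(f)\leq1$, so $\al(f)$ is the log canonical threshold. By a theorem of Varchenko it is the infimum of $\nu(f)$ over all systems of coordinates (see \cite{KSC}, Chapter 6). This gives 3.

Admissible vectors for two germs in separate variables combine to an admissible vector for their sum. So $\sigma$ is subadditive, while $\al$ is additive. This gives 4.
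\fin

\begin{The}\label{main}
Every polyhedral germ $f$, and in particular every germ in Proposition \ref{class}, satisfies
$$\al(f)\ \geq\ \sum_{j=1}^n\frac{\mu^{(j-1)}}{\mu^{(j-1)}+\mu^{(j)}}.$$
If $f$ has a convenient non-degenerate stabilization $F$, equality holds if and only if $F$ satisfies the condition in assertion 2 of Theorem \ref{weights}.
\end{The}

\section{Truncation of weights}

\begin{Not}
For $a\in(0,1)$ we set $L(a):=\log\left(\frac1a-1\right)$. For $a\geq0$ and $0<t\leq\frac12$ we denote by
$$[a]_t:=\min\{\max\{a,t\},\,1-t\}$$
the point of $[t,1-t]$ nearest to $a$. For a vector $w$ we set $[w]_t:=([w_1]_t,\dots,[w_n]_t)$.
\end{Not}

We have $L(1-a)=-L(a)$ and $L'(a)=-1/(a(1-a))$. So $L$ is decreasing, strictly convex on $(0,\frac12]$ and concave on $[\frac12,1)$. Since $L(s_j)=\log\theta_j$, we have
\begin{equation}\label{logmu}
\log\mu^{(j)}=L(s_1)+\cdots+L(s_j).
\end{equation}

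\subsection{Weights and Milnor numbers of plane sections}

The next lemma is known (see \cite{FT}). We include its short proof.

\begin{Lem}\label{bezout}
If $w\in(0,1)^n$ is admissible for $f$, then $\log\mu\geq\sum_i L(w_i)$. If $w$ is rational and equality holds, then $f$ is semi-quasi-homogeneous of degree $1$ for $w$.
\end{Lem}
{\em Proof.}
Increasing the weights preserves admissibility, so by continuity we may assume that $w_i=a_i/D$ with positive integers $a_i$ and $D$. The series $\partial f/\partial x_i$ has weighted order at least $1-w_i$. Substitute $x_l=z_l^{a_l}$ for all $l$. Then $\partial f/\partial x_i$ becomes a series $g_i$ of order at least $D-a_i$, and the ideal $(g_1,\dots,g_n)$ has colength $\mu\prod a_i$.

The colength of a complete intersection is at least the product of the orders of its equations, with equality exactly when their initial forms have only the trivial common zero (\cite{Fulton}, Corollary 12.4). Hence $\mu\prod a_i\geq\prod(D-a_i)$, which is the inequality. If equality holds, each $g_i$ has order $D-a_i$. Its initial form then comes from $\partial f_0/\partial x_i$, where $f_0$ is the part of $f$ of weighted degree $1$. So $f_0$ has an isolated critical point.
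\fin

\begin{Lem}\label{sections}
If $w\in(0,1)^n$ is admissible for $f$ and $w_1\geq\cdots\geq w_n$, then $\log\mu^{(j)}\geq L(w_1)+\cdots+L(w_j)$ for $0\leq j\leq n$.
\end{Lem}
{\em Proof.}
The case $j=0$ is trivial. On a generic $j$-plane the functions $x_1,\dots,x_j$ are coordinates, and each $x_i$ with $i>j$ is a linear combination of them. This combination has weighted order at least $w_j\geq w_i$. So $(w_1,\dots,w_j)$ is admissible for the restriction of $f$, and Lemma \ref{bezout} applies.
\fin

\subsection{A family of inequalities}

\begin{Lem}\label{trunc}
If $w$ is admissible for $f$, so is $[w]_t$ for every $t\in(0,\frac12]$.
\end{Lem}
{\em Proof.}
Consider a monomial of $f$. If it contains no variable with $w_i>1-t$, truncation does not lower its weight. Otherwise it has a linear factor of new weight $1-t$. Since $f\in\m^2$, it has at least one more linear factor, and the new weight of that factor is at least $t$.
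\fin

\begin{Pro}\label{family}
If $w$ is admissible for $f$, then for every $t\in(0,\frac12]$
$$\Delta(t):=\sum_{j=1}^nL([s_j]_t)-\sum_{i=1}^nL([w_i]_t)\ \geq\ 0.$$
\end{Pro}
{\em Proof.}
Number the variables so that $w_1\geq\cdots\geq w_n$. The entries of $[w]_t$ are then in the same order, and they lie in $(0,1)$. Let $k$ be the number of indices $j$ with $s_j\geq t$. By (T2) these are the first $k$ indices, and no $s_j$ exceeds $1-t$. So (\ref{logmu}) gives
$$\sum_{j=1}^nL([s_j]_t)=\log\mu^{(k)}+(n-k)L(t).$$
By Lemmas \ref{trunc} and \ref{sections} we have $\log\mu^{(k)}\geq\sum_{i\leq k}L([w_i]_t)$. For $i>k$ we have $L(t)\geq L([w_i]_t)$, because $[w_i]_t\geq t$.
\fin

\subsection{Recovering a weight from its truncations}

\begin{Lem}\label{integral}
For every $a\geq0$ we have
$$\int_0^{1/2}(1-2t)\,L([a]_t)\,dt=\frac12-\min\{a,1\}.$$
\end{Lem}
{\em Proof.}
Suppose first that $0<a\leq\frac12$. On $(0,a]$ we have $[a]_t=a$, and this interval contributes $a(1-a)L(a)$. On $[a,\frac12]$ we have $[a]_t=t$. Since $t(1-t)L'(t)=-1$ and $L(\frac12)=0$, integration by parts gives
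$$\int_a^{1/2}(1-2t)L(t)\,dt=-a(1-a)L(a)+\frac12-a.$$
The sum of the two contributions is $\frac12-a$. Letting $a$ tend to $0$ in the last formula gives the case $a=0$. For $\frac12\leq a\leq1$ we use $L([a]_t)=-L([1-a]_t)$, and for $a>1$ we use $[a]_t=[1]_t$.
\fin

\section{The proofs of the results on the polar sum}

\noindent{\bf Proof of Theorem \ref{weights}.}
Let $w$ be a rational admissible vector with $|w|=\nu(f)$. Lemma \ref{integral} and Proposition \ref{family} give
\begin{equation}\label{gap}
\sum_{i=1}^n\min\{w_i,1\}-S(f)=\int_0^{1/2}(1-2t)\,\Delta(t)\,dt\ \geq\ 0.
\end{equation}
This proves assertion 1.

Suppose that $S(f)=|w|$. By (\ref{gap}) all the $w_i$ are at most $1$, and the continuous non-negative function $\Delta$ vanishes identically. Except at finitely many points we have
$$-t(1-t)\,\Delta'(t)=\#\{j: s_j<t\}-\#\{i: w_i<t\}+\#\{i: w_i>1-t\}.$$
So this step function is zero, and for every $a\in[0,\frac12)$ we get
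\begin{equation}\label{count}
\#\{i: w_i=a\}=\#\{j: s_j=a\}+\#\{i: w_i=1-a\}.
\end{equation}
Choose a rational $t>0$ smaller than all the $s_j$ and than all the non-zero numbers among the $w_i$ and the $1-w_i$. Set $w':=[w]_t$. Passing from $w$ to $w'$ replaces the entries $0$ by $t$ and the entries $1$ by $1-t$, and there are equally many of each by (\ref{count}). Thus (\ref{count}) holds also for $w'$. Since $w'$ and $(s_j)$ both have $n$ entries, $w'$ has the form stated in assertion 2. Finally $\Delta(t)=0$ reads $\log\mu=\sum L(w'_i)$. By Lemmas \ref{trunc} and \ref{bezout}, $f$ is semi-quasi-homogeneous for $w'$.

Conversely, a system of weights as in assertion 2 is admissible and has sum $S(f)$. So $\nu(f)\leq S(f)$, and equality holds by assertion 1.
\fin

\medskip

\noindent{\bf Proof of Theorem \ref{main}.}
Let $F$ be an $r$-stabilization of $f$. By (T1), Lemma \ref{stab} and Theorem \ref{weights},
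$$S(f)=S(F)-\frac r2\leq\nu(F)-\frac r2.$$
Hence $S(f)\leq\sigma(f)$ for every germ $f$, and $S(f)\leq\al(f)$ if $f$ is polyhedral. If $F$ is convenient and non-degenerate, then $\al(f)=\nu(F)-\frac r2$. In that case $S(f)=\al(f)$ is equivalent to $S(F)=\nu(F)$.
\fin

\medskip

The number $n/2-\al(f)$ is Arnold's (complex) singularity index. The second bound below controls it by the Milnor number alone, independently of the dimension.

\begin{Cor}\label{milnor}
If $f$ satisfies (\ref{mean}), for instance if $f$ is polyhedral, then
$$\mu\geq\left(\frac{n}{\al(f)}-1\right)^n\qquad\mbox{and}\qquad\mu\geq64^{\,n/2-\al(f)}.$$
The first bound is an equality for $x_1^d+\cdots+x_n^d$, and the second for $x_1^3+\cdots+x_n^3$.
\end{Cor}
{\em Proof.}
The function $L$ is convex and decreasing on $(0,\frac12]$. So (\ref{logmu}) gives
$$\log\mu\geq nL(S(f)/n)\geq nL(\al(f)/n),$$
which is the first bound.

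By the splitting lemma, $f$ is a Morse germ or a stabilization of a germ of order at least $3$. By Lemma \ref{stab} and (T2), each $s_j$ is then equal to $\frac12$ or at most $\frac13$. For $s\leq\frac13$, convexity places the graph of $L$ above the line through $(\frac13,\log2)$ and $(\frac12,0)$. So $L(s_j)\geq6\log2\cdot(\frac12-s_j)$ for all $j$. Summing over $j$ gives $\log\mu\geq6\log2\cdot(\frac n2-S(f))$, and the second bound follows.
\fin

\section{The case of L\^e-Yomdin singularities}

Let $n\geq3$, $d\geq2$ and $k\geq1$. Let $f=f_d+f_{d+k}+f_{d+k+1}+\cdots$ be an expansion in homogeneous forms. The germ $f$ is a {\it L\^e-Yomdin singularity} if the hypersurface $V=\{f_d=0\}\subset\PP^{n-1}$ has only isolated singular points, and $f_{d+k}$ vanishes at none of them. The case $k=1$ is that of superisolated singularities. Such germs are usually degenerate for their Newton polyhedra, and we treat them without deciding whether they are polyhedral.

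\begin{The}\label{LY}
Let $f$ be a L\^e-Yomdin singularity. If the local equations of $V$ at its singular points satisfy (\ref{mean}), so does $f$. In particular (\ref{mean}) and the bounds of Corollary \ref{milnor} hold for all L\^e-Yomdin singularities in $\C^3$.
\end{The}

We use three known facts. Let $\mu_P$ be the Milnor number of $V$ at a singular point $P$. Let $A$ be the list of the spectral numbers of all the singular points of $V$, with multiplicities.

\begin{enumerate}
\item[(Y1)] We have $\mu=(d-1)^n+k\sum_P\mu_P$ (Yomdin and L\^e; see \cite{LM}).
\item[(Y2)] Every $\alpha\in A$ is at least $(n-1)/d$. This is a special case of Varchenko's spectral bound \cite{V}.
\item[(Y3)] The spectrum of $f$ is obtained from that of $x_1^d+\cdots+x_n^d$ by adding, for each $\alpha\in A$, the numbers
$$\frac{k\alpha+\lfloor d\alpha\rfloor+l}{d+k},\qquad 1\leq l\leq d+k,$$
and then removing the numbers $(\lfloor d\alpha\rfloor+l)/d$, $1\leq l\leq d$. For $f_d+\ell^{d+k}$, with $\ell$ a generic linear form, this is the formula of Steenbrink and Saito (\cite{Steenbrink} and \cite{Saito2}). By (Y1), $f$ is joined to that germ by a $\mu$-constant family.
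\end{enumerate}

\noindent{\bf Proof of Theorem \ref{LY}.}
A generic hyperplane section of $V$ is smooth, so $\mu^{(j)}=(d-1)^j$ for $j<n$. Set $\rho:=\sum_P\mu_P/(d-1)^{n-1}$. By (Y1),
\begin{equation}\label{SLY}
S(f)=\frac{n-1}{d}+\frac1{d+k\rho}\ \leq\ \frac nd.
\end{equation}
If $V$ is smooth then $\al(f)=n/d$ and there is nothing to prove. Otherwise let $\beta$ be the smallest element of $A$. It is the minimal exponent of a local equation $g$ of $V$ at some point $P$. By (Y2) we can write $\beta=(n-1+\e)/d$ with $\e\geq0$, and $\lfloor d\alpha\rfloor\geq n-1$ for all $\alpha\in A$. So (Y3) gives
\begin{equation}\label{aLY}
\al(f)\geq\min\left\{\frac nd,\ \frac{n+k\beta}{d+k}\right\},\qquad\mbox{where}\quad\frac{n+k\beta}{d+k}=\frac{n-1}d+\frac{d+k\e}{d(d+k)}.
\end{equation}
By (\ref{SLY}) and (\ref{aLY}) it suffices to show that $(d+k\rho)(d+k\e)\geq d(d+k)$, that is, $\rho\,(d+k\e)\geq d(1-\e)$. This is clear if $\e\geq1$. Since $k\geq1$, it remains to prove that
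\begin{equation}\label{rho}
\rho\geq\frac{1-\e}{1+\e/d}\qquad\mbox{when } 0\leq\e<1.
\end{equation}

If $g$ has order $d$, then $\mu_P\geq(d-1)^{n-1}$, so $\rho\geq1$ and (\ref{rho}) holds. Otherwise $2\leq\mbox{ord}\,g\leq d-1$. Then $d\geq3$, and $z:=1/(d-1)$ is at most $\frac12$. Consider the distance from the graph of $L$ to its tangent line at $1/d$:
$$G(s):=L(s)-L\!\left(\frac1d\right)+\frac{d^2}{d-1}\left(s-\frac1d\right).$$
By convexity $G$ is non-negative on $(0,\frac12]$ and increasing on $[\frac1d,\frac12]$. Since $s_1(g)=1/\mbox{ord}\,g\geq z$, we have $\sum_{j=1}^{n-1}G(s_j(g))\geq G(z)$. We expand this sum by (\ref{logmu}) and use the hypothesis $S(g)\leq\beta$. We obtain
$$\log\rho\ \geq\ \log\mu_P-(n-1)\log(d-1)\ \geq\ G(z)-\e(1+z).$$
Moreover
$$G(z)=\log(1-z)+z+z^2\ \geq\ \frac{z^2}2-\frac{z^3}{3(1-z)}\ \geq\ \frac{z^2}6.$$
On the other hand $\log(1-\e)\leq-\e-\e^2/2$ and $\log(1+\e/d)\geq\e/(d+1)$. Since $z-\frac1{d+1}=\frac{2z}{d+1}\leq\frac z2$, we get
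$$\log\frac{1-\e}{1+\e/d}+\e(1+z)\ \leq\ \frac{\e z}2-\frac{\e^2}2\ \leq\ \frac{z^2}8.$$
The last three displayed inequalities prove (\ref{rho}).

For $n=3$ the local equations of $V$ are germs in two variables. They satisfy (\ref{mean}) by Proposition \ref{class} and Theorem \ref{main}.
\fin

\section{An example}\label{ex}

Let $n\geq3$, and let $q$ and $h$ be generic forms of degrees $2$ and $6$ in $x_1,\dots,x_n$. The germ $f=h-q^2$ is degenerate for its Newton polyhedron, and $\nu(f)=n/4$. Its $1$-stabilization
$$F=f+(y+q)^2=y^2+2yq+h$$
is convenient and non-degenerate. The minimum defining $\nu(F)$ is attained by giving weight $\frac16$ to each $x_i$ and weight $\frac23$ to $y$. Hence
$$\al(f)=\nu(F)-\frac12=\frac n6+\frac16.$$
The weight larger than $\frac12$ is needed: admissible vectors for $F$ with all entries at most $\frac12$ have sum at least $\frac12+\frac n4$.

The generic plane sections of $f$ have the same form as $f$. Kouchnirenko's formula \cite{K}, applied to their stabilizations, gives
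$$\mu^{(j)}=\sum_{i=0}^j(-1)^{j-i}\binom ji\frac{6^i+2^i}2=\frac{5^j+1}2.$$
Therefore
$$S(f)=\frac n6+\sum_{j=1}^n\frac1{9\cdot5^{j-1}+3}=\frac n6+\frac1{12}+\frac1{48}+\frac1{228}+\cdots.$$

To compare this with (\ref{max}), recall from \cite{TP} that $\eta_j$ is the \L ojasiewicz exponent of the gradient of the $j$-dimensional section. We have $\eta_1=3$. For $j\geq2$ the section contains a line on which $q$ vanishes, and along this line the gradient has order at least $5$. So $\eta_j\geq5$, and the right hand side of (\ref{max}) is at most $\frac n6+\frac1{12}$. This is strictly less than the bound $S(f)$ of Theorem \ref{main}. For $n\geq6$ we have $\al(f)>1$, so these singularities are rational.

\end{document}
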